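\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dom}{dom}

\title[Localizing subspaces and powers of an operator]{Localizing subspaces and the powers of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Lacruz and Rodr\'{\i}guez-Piazza on hyperinvariant subspaces for an operator \(T\) with a localizing subspace of extended eigenoperators. The iterative construction in the original proof is replaced by a comparison of two consecutive terms of the sequence of distances from the origin to the images and preimages of a ball under the powers of \(T.\) It is shown that one inequality settles the three cases of the theorem at once.
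\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let \(E\) be a complex Banach space and let \(\mathcal{B}(E)\) stand for its algebra of bounded operators. Following Lomonosov, Radjavi and Troitsky \cite{LRT}, a subspace \(\mathcal{X}\subseteq\mathcal{B}(E)\) is called {\em localizing} if some closed ball \(B\subseteq E\) of positive radius, with \(0\notin B,\) has the following property: each sequence \((x_n)\) in \(B\) admits a subsequence \((x_{n_j})\) and operators \(X_j\in\mathcal{X}\) with \(\|X_j\|\leq 1\) for which \((X_jx_{n_j})\) has a nonzero norm limit. For instance, \(\mathcal{X}\) is localizing as soon as one of its members is compact and nonzero.

Recall that a closed subspace of \(E\) is {\em hyperinvariant} for \(T\in\mathcal{B}(E)\) if every member of the commutant \(\{T\}'=\{R\in\mathcal{B}(E)\colon RT=TR\}\) maps it into itself, and that it is {\em nontrivial} if it differs from \(\{0\}\) and \(E.\) Recall also that \(T\) is {\em quasinilpotent} if \(\|T^k\|^{1/k}\to 0.\) Troitsky \cite{troitsky} obtained the following result; see also \cite{LRT}.

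\begin{theorem}
\label{quasi}
Every nonzero quasinilpotent operator with a localizing commutant has a nontrivial hyperinvariant subspace.
\end{theorem}

When the equation \(TX=\lambda XT\) has a nonzero solution \(X\in\mathcal{B}(E),\) one calls \(\lambda\) an {\em extended eigenvalue} and \(X\) an {\em extended eigenoperator} of \(T.\) Brown \cite{brown} and Kim, Moore and Pearcy \cite{KMP} showed that Lomonosov's theorem \cite{lomonosov} survives in this setting: a nonscalar operator with a compact extended eigenoperator has a nontrivial hyperinvariant subspace. Lacruz and Rodr\'{\i}guez-Piazza \cite[Theorem 1.5]{LR} found a common generalization of Theorem \ref{quasi} and of the case \(|\lambda|\neq 1\) of this result. It reads as follows.

\begin{theorem}
\label{main}
Let \(\lambda\) be an extended eigenvalue of a nonzero operator \(T\in\mathcal{B}(E),\) and assume that \(\mathcal{X}=\{X\in\mathcal{B}(E)\colon TX=\lambda XT\}\) is localizing. Then \(T\) has a nontrivial hyperinvariant subspace in each of the following cases:
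\begin{enumerate}
\item \(|\lambda|<1,\)
\item \(|\lambda|>1,\)
\item \(|\lambda|=1\) and \(T\) is quasinilpotent.
\end{enumerate}
\end{theorem}

The proof in \cite{LR} follows the ping pong technique of Hilden \cite{michaels}, which also underlies the later paper \cite{lacruz}. Assuming that there is no nontrivial hyperinvariant subspace, it first establishes a uniform bound for operators that return the vectors of \(B\) to \(B.\) It then builds recursively an infinite orbit \(TX_n\cdots TX_1x_0\) in \(B.\) Finally, it reorders these products in two ways, with factors \(\lambda^{n(n+1)/2}\) for \(|\lambda|\leq 1\) and \(\lambda^{-n(n-1)/2}\) for \(|\lambda|>1,\) and derives a spectral radius estimate from each.

The purpose of this note is to prove Theorem \ref{main} with no orbit, no products of eigenoperators and no division into cases. We consider the distance \(d_k\) from the origin to \(T^kB\) for {\em all} integers \(k.\) An operator \(TX\) with \(X\in\mathcal{X}\) is applied just once, to a vector that almost attains \(d_k,\) and comparison with \(d_{k-1}\) shows that the result has left the ball. The hypotheses (1)--(3) enter together, through a single inequality between \(d_k\) and \(d_{k-1}.\)

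Several ingredients come from earlier work. The numbers \(d_k\) are the values of the extremal problems behind the forward and backward minimal vectors of Ansari and Enflo \cite{AE}. The closest argument is Troitsky's proof \cite{troitsky} of Theorem \ref{quasi}. It uses almost minimal backward vectors, a ratio test for their norms, and a subspace of the form \(\overline{\{T\}'Ty},\) which is shown to be proper by means of separating functionals and a weak-\(\ast\) limit. We need no functionals. The passage to the limit in our last paragraph is the one used for the uniform bound in \cite{LR}, which Lacruz \cite{lacruz} traces to \cite{LRT}. What is added here is the use of positive and negative powers in one sequence, and the one-step estimate that takes the place of the iteration.

Section \ref{powers} contains the proof of Theorem \ref{main}, which relies on none of the results quoted above, followed by an example that explains why powers of both signs appear.

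\section{Integer powers and hyperinvariant subspaces}
\label{powers}
\noindent
We first fix some notation. Suppose that \(T\) is injective and has dense range. For \(k<0\) we write \(T^k\) for the inverse of \(T^{|k|},\) defined on the dense subspace \(\dom T^k=T^{|k|}E.\) For \(k\geq 0\) we have, of course, \(\dom T^k=E.\) If \(TX=\lambda XT\) with \(\lambda\neq 0,\) then
\begin{equation}
\label{commute}
T^{k-1}(TXx)=\lambda^kXT^kx \qquad (k\in\mathbb{Z},\ x\in\dom T^k).
\end{equation}
This is clear for \(k\geq 0.\) For \(k=-m<0\) and \(x=T^mz,\) it is the identity \(TXx=T^{m+1}(\lambda^{-m}Xz).\)

\begin{proof}[Proof of Theorem \ref{main}]
Since \(\ker T\) and \(\overline{TE}\) are hyperinvariant and \(T\neq 0,\) we may assume that \(T\) is injective and has dense range. Injectivity gives \(\lambda\neq 0.\) Let \(B\) be a ball witnessing that \(\mathcal{X}\) is localizing, and put
\[
d_k=\inf\{\|T^kx\|\colon x\in B\cap\dom T^k\} \qquad (k\in\mathbb{Z}).
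\]
These numbers are finite because \(\dom T^k\) is dense. Also, \(d_0>0\) and \(d_k\leq\|T\|\,d_{k-1}.\)

{\bf Claim:} for each \(n\geq 1\) there is a \(k\in\mathbb{Z}\) with \(n|\lambda|^kd_k<d_{k-1}.\) If this fails for some \(n,\) then
\[
d_{k-1}\leq n|\lambda|^kd_k\leq n|\lambda|^k\|T\|\,d_{k-1} \qquad \text{for all } k\in\mathbb{Z}.
\]
Thus \(d_{k-1}=0\) if and only if \(d_k=0,\) so that every \(d_k\) is positive. Cancelling \(d_{k-1},\) we see that \(|\lambda|^k\) is bounded away from zero for \(k\in\mathbb{Z},\) whence \(|\lambda|=1.\) But then \(d_0\leq n^kd_k\leq n^k\|T^k\|\,d_0\) for all \(k\geq 1,\) and \(T\) is not quasinilpotent. This contradicts the hypothesis, and the claim follows.

For each \(n,\) take \(k\) as in the claim and choose \(x_n\in B\cap\dom T^k\) with \(n|\lambda|^k\|T^kx_n\|<d_{k-1}.\) If \(X\in\mathcal{X}\) and \(\|X\|\leq n,\) then \eqref{commute} gives \(\|T^{k-1}(TXx_n)\|<d_{k-1}.\) By the definition of \(d_{k-1},\)
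\begin{equation}
\label{escape}
TXx_n\notin B \qquad \text{whenever } X\in\mathcal{X} \text{ and } \|X\|\leq n.
\end{equation}

Since \(\mathcal{X}\) is localizing, \(X_jx_{n_j}\to y\neq 0\) for some subsequence and some \(X_j\in\mathcal{X}\) with \(\|X_j\|\leq 1.\) Let \(R\in\{T\}'.\) Then \(RX_j\in\mathcal{X}\) and \(\|RX_j\|\leq n_j\) for large \(j,\) so by \eqref{escape} the vector \(RTy=\lim_j T(RX_j)x_{n_j}\) is not interior to \(B.\) Therefore the hyperinvariant subspace \(\overline{\{RTy\colon R\in\{T\}'\}}\) misses the interior of \(B,\) and it contains \(Ty\neq 0.\)
\end{proof}

The next example shows that the claim would be false if \(k\) were restricted to either sign.

\begin{example}
Let \(T={\rm diag}(2,1,1/2)\) on the Euclidean space \(\mathbb{C}^3,\) and let \(B\) be the closed ball with center \(e_2\) and radius \(1/2.\) The operators \(X_ix=\langle x,e_2\rangle e_i,\) for \(i=1,2,3,\) have norm one, and they are extended eigenoperators for \(\lambda=2,1,1/2,\) respectively. Each set \(X_iB\) is compact and omits the origin, so \(B\) witnesses that the three corresponding subspaces are localizing. For \(x\in B\) we have \(\|T^kx\|\geq|\langle x,e_2\rangle|\geq 1/2,\) with equality at \(x=e_2/2.\) Hence \(d_k=1/2\) for all \(k\in\mathbb{Z},\) and the inequality in the claim becomes \(n|\lambda|^k<1.\) It requires \(k>0\) when \(\lambda=1/2\) and \(k<0\) when \(\lambda=2,\) and it has no solution when \(\lambda=1.\)
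\end{example}

\end{document}
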